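\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amsmath,amsfonts,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\sd}{\operatorname{sd}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\fpre}{\hat f_1^{\mathrm{(pre)}}}
\newcommand{\forc}{\hat f_1^{\mathrm{(oracle,pre)}}}
\newcommand{\grate}{\gamma_{\mathrm{rate}}}
\newcommand{\geqv}{\gamma_{\mathrm{eq}}}
\allowdisplaybreaks[4]

\begin{document}
\title[Sharp thresholds in sparse additive models]{Sharp sparsity thresholds for oracle inference in high-dimensional additive models}
\author{Claude}
\date{Autonomous unpublished manuscript}

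\begin{abstract}
We consider the estimation of $f_1$ in the additive model $Y=f_1(X_1)+\dots+f_q(X_q)+\epsilon$ when at most $n^\gamma$ of the nuisance components are nonzero. Gregory, Mammen and Wahl gave sufficient conditions under which $f_1$ can be estimated as if the nuisance components were known. One of them is that the projections of functions of $X_1$ onto the other covariates are sparse. We remove this assumption and determine the exact range of $\gamma$. Let $f_1$ have smoothness $r_1>1/2$, let the other components have smoothness $r_2>0$, and put $\beta=r_1/(2r_1+1)$. The oracle rate $n^{-\beta}$ is attainable if $\gamma$ is smaller than
\[
\grate=\max\Big\{\frac{r_2-\beta}{2r_2+1},\ \frac12-\frac1{4r_2}\Big\},
\]
and no estimator attains it if $\gamma$ is larger. For asymptotic equivalence with the oracle smoother the threshold is $\min\{\grate,1/2-\beta\}$. The positive results follow from finite-sample bounds for new presmoothing estimators. The main one applies debiasing recursively. It runs in polynomial time and reaches both thresholds when $4r_2\beta\geq1$, in particular for all $r_2\geq 1$.
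\end{abstract}
\maketitle

\section{Introduction}

This paper asks how many nuisance components an additive model can have, and how rough they can be, before they affect the estimation of a single component. We answer with finite-sample upper bounds and with minimax lower bounds that have the same exponents.

We observe independent copies $(Y^i,X^i)$, $i=1,\dots,n$, of
\begin{equation}\label{model}
Y=f(X)+\epsilon=\sum_{j=1}^qf_j(X_j)+\epsilon .
\end{equation}
Here $X\in[0,1]^q$ has an unknown law, $\epsilon\sim N(0,\sigma^2)$ is independent of $X$, and $\E f_j(X_j)=0$ for $j\geq2$. At most $s$ of the functions $f_2,\dots,f_q$ are nonzero. The benchmark is the oracle model, in which one observes $X_1^i$ and $Z^i=f_1(X_1^i)+\epsilon^i$. If $f_1$ has H\"older smoothness $r_1$, the optimal pointwise rate in the oracle model is $n^{-\beta}$ with $\beta=r_1/(2r_1+1)$. We call an estimator in model \eqref{model} asymptotically equivalent to a rate-optimal oracle smoother if the two differ by $o_P(n^{-\beta})$ in supremum norm.

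Gregory, Mammen and Wahl \cite{GMW} constructed such estimators by resmoothing an undersmoothed, debiased group Lasso. Their main result, Theorem~2 in \cite{GMW}, assumes that the projection of each basis function of $X_1$ onto the other covariates is nearly $s_1$-sparse. Let $s=n^\gamma$, let $\log q=n^{o(1)}$, and let the nuisance components have smoothness $r_2$. For small $s_1$ they obtain equivalence when
\begin{equation}\label{old}
\gamma<\min\Big\{\frac{r_2-2\beta}{2r_2+2},\ 2\beta-\frac12\Big\},
\end{equation}
which requires $r_1>1/2$ and $r_2>2\beta$.

We treat all $r_1>1/2$ and $r_2>0$, and we assume neither sparsity nor smoothness of the projections. The problem is then governed by
\begin{equation}\label{thresholds}
\grate=\max\Big\{\frac{r_2-\beta}{2r_2+1},\ \frac12-\frac1{4r_2}\Big\},\qquad
\geqv=\min\Big\{\grate,\ \frac12-\beta\Big\}.
\end{equation}
For $\gamma<\geqv$, equivalence holds for all well-conditioned designs. For $\geqv<\gamma<\grate$, the oracle rate is still attained. Equivalence then holds if $X_1$ does not depend too strongly on the other covariates, but no estimator achieves it for all designs. For $\gamma>\grate$, every estimator loses a power of $n$, even under weak dependence.

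For example, if $r_1=r_2=2$, then \eqref{old} reads $\gamma<1/5$. The exact threshold for equivalence is $3/8$ under weak dependence and $1/10$ without it. In general the condition $r_2>2\beta$ is replaced by $r_2>\beta$, and this cannot be lowered. We also prove a finite-sample bound that uses only four of the six assumptions in \cite{GMW} and contains their bound up to a factor $\log n$.

The main new tool is a recursive form of debiasing. With $d$ basis functions per component, one debiasing step leaves a remainder of order $sd/n$, up to logarithms. This remainder is the error in estimating a sum of known linear functionals, one for each component. Thus only one number per component is needed, and not the component itself. We estimate each of these numbers by another debiasing step, keep the $s$ largest, and repeat. The remainder drops to $s\sqrt d/n$.

The oracle property of additive models with fixed $q$ was studied in \cite{Sto,HKM}. Wahl \cite{Wahl} showed, in models without sparsity and for $L^2$ risk, that $r_2>\beta$ suffices for the oracle rate. Rates for the whole regression function in sparse models are given in \cite{MGB,KY,RWY}. Inference for one component is treated, besides \cite{GMW}, in \cite{LKL,GYZ,BKKS,LPMP}. These papers give sufficient conditions, which in \cite{GYZ,BKKS} again include a sparse auxiliary regression. We know of no earlier matching necessary condition. For groups of size $d$ in a linear model, the debiased group Lasso of \cite{MZ} requires $s(d+\log q)=o(\sqrt n)$. Necessary conditions for root-$n$ inference in linear models are given in \cite{CG,BCNZ}. The barrier $s\approx\sqrt n$ found there is the limit of $\grate$ as $r_2\to\infty$.

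Several of our ingredients come from earlier work. Presmoothing and resmoothing are from \cite{HKM,GMW}. Debiasing weights defined by a quadratic program are from \cite{ZZ,JM}. For rough nuisance components we use the min--max estimator of Juditsky and Nemirovski \cite{JN}, which builds on Cai and Low \cite{CL}, together with cross-fitting as in \cite{DML}. The lower bounds combine a random support, as in \cite{CG}, with random signs shared by the design and the regression function, as in \cite{RTLV}.

We do not treat $r_1\leq1/2$, the boundary $\gamma=\grate$, or the exact minimax rate for $\gamma>\grate$. For $4r_2\beta<1$ our estimator uses a search over subsets, and we do not know whether this can be avoided.

Section \ref{sec:generic} contains two results for a fixed design. Section \ref{sec:pre} defines the presmoothing estimators and gives the finite-sample bounds. Section \ref{sec:sharp} states the sharp thresholds. All proofs are in Section \ref{sec:proofs}.

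\section{Results for generic estimators of a linear functional}\label{sec:generic}

In this section the design is fixed. We write $\langle y,z\rangle_n=n^{-1}\sum_iy_iz_i$, $\|y\|_n^2=\langle y,y\rangle_n$ and $\E_ny=\langle y,1\rangle_n$. In these expressions a function stands for the vector of its values at the design points.

Let $U=U_1\oplus\dots\oplus U_q$, where the $U_j$ are finite-dimensional normed spaces of functions. Suppose that the response vector is
\[
Y=g^*+e+\epsilon,\qquad g^*=\sum_{j=1}^qg_j^*\in U,\qquad \epsilon\sim N(0,\sigma^2I_n).
\]
Here $e$ is a fixed approximation error, and at most $s$ of $g_2^*,\dots,g_q^*$ are nonzero, where $1\leq s<q$. We want to estimate $R(g^*)$ for a given linear functional $R$ on $U$. Let $R_j$ be its restriction to $U_j$, and put
\[
\|R\|_{(s)}=\|R_1\|+3s\max_{j\geq2}\|R_j\|.
\]

A functional $T$ on a single space $U_j$ is extended by zero to the other summands. Suppose that each such $T$ is assigned a nonrandom vector $w_T\in\R^n$, and let $T'=T-\langle w_T,\cdot\rangle_n$, a functional on $U$. We assume that for all $T$,
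\begin{itemize}
\item[(A1)] $\|w_T\|_n\leq K_0\|T\|$,
\item[(A2)] $\|T'\|_{(s)}\leq\vartheta\|T\|$, where $\vartheta\leq1/2$,
\item[(A3)] $|\langle w_T,e\rangle_n|\leq\zeta\|T\|$.
\end{itemize}
For $z\in\R^q$, let $\Sigma_s(z)$ be the sum of $z_1$ and of those $s$ entries among $z_2,\dots,z_q$ that are largest in absolute value. The recursive estimator of depth $\nu$ is defined by $\hat R^{[0]}=0$ and
\begin{equation}\label{recursion}
\hat R^{[\nu]}=\Sigma_s(z),\qquad z_j=\langle w_{R_j},Y\rangle_n+\widehat{R_j'}^{[\nu-1]}.
\end{equation}

\begin{thm}\label{thm:generic}
Under (A1)--(A3), for $0<\delta<1$, with probability at least $1-\delta$,
\[
|\hat R^{[\nu]}-R(g^*)|\leq\|R\|_{(s)}\Big(2K_0\sigma\sqrt{\frac{2\log(4q^\nu/\delta)}n}+2\zeta+\vartheta^\nu\max_j\|g_j^*\|\Big).
\]
\end{thm}

The dimensions of the spaces $U_j$ do not enter the stochastic term. This is the gain over plugging in an estimator of $g^*$.

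The second estimator needs no assumption like (A3). For $J\subseteq\{2,\dots,q\}$, let $V_J=\R+U_1+\sum_{j\in J}U_j$, and let $\hat\Pi_Jy$ be the least-squares fit to $y$ in $V_J$. For a family $\mathcal J$ of such sets, put
\begin{equation}\label{minmax}
\hat R^{\mathrm{mm}}=\min_{J\in\mathcal J}\max_{J'\in\mathcal J}R(\hat\Pi_{J\cup J'}Y).
\end{equation}
The next bound is the argument of \cite{JN} in our notation.

\begin{proposition}\label{prop:mm}
Let $g^*\in V_{J_0}$ with $J_0\in\mathcal J$, and let $R$ be linear on $\R+U$. Suppose that on each $V_{J\cup J'}$ with $J,J'\in\mathcal J$, $\|\cdot\|_n$ is a norm and $|R(g)|\leq\Lambda\|g\|_n$. Then, with probability at least $1-\delta$,
\[
|\hat R^{\mathrm{mm}}-R(g^*)|\leq\Lambda\sigma\sqrt{\frac{2\log(2|\mathcal J|/\delta)}n}+\max_{J\in\mathcal J}|R(\hat\Pi_{J\cup J_0}e)|.
\]
The last term is at most $\Lambda\|e\|_n$.
\end{proposition}

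\section{Choices of presmoothing estimator}\label{sec:pre}

We return to model \eqref{model}. Let $\|\cdot\|$ be the norm of $L^2(\PP^X)$, and let $\|\cdot\|_2$ be the Lebesgue $L^2$ norm on $[0,1]$. Put $\sd(g)=\|g-\E g\|$ and $\sd_n(g)=\|g-\E_ng\|_n$. For an additive function $g=\sum_jg_j$, write $g_{-1}=\sum_{j\geq2}g_j$. The components are determined up to constants, and all functionals below are unaffected by these constants.

Fix $a\geq1$ and let $L=a\log n+\log q$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on the polynomial degrees and on the constants $c_1,C_0,r_1,r_2$ introduced below.

\subsection{Sieve spaces and the form of the estimator}

For $j=0,\dots,q$, let $B_j$ consist of the piecewise polynomials of degree at most $t_j$ on $m_j$ equal subintervals of $[0,1]$, and let $d_j=\dim B_j$. For $j\geq1$ these are functions of $x_j$, and all $j\geq2$ use the same $m_j$ and $t_j$. We take $U_j=\{g\in B_j:\int_0^1g=0\}$ with the norm $\|\cdot\|_2$.

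The space $B_0$ consists of functions of $x_1$ and will contain the presmoother. The choice in \cite{GMW} is $B_0=B_1$. Let $b_1,\dots,b_{d_0}$ be the $\|\cdot\|_2$-orthonormal basis of $B_0$ formed by the rescaled Legendre polynomials on the subintervals. For $z\in\R^{d_0}$, let $\Gamma z\in B_0$ solve $\langle\Gamma z,b_k\rangle_n=z_k$ for all $k$, and set $\Gamma=0$ if this system is singular. The oracle presmoother is the least-squares estimator $\forc=\Gamma(\langle b_k,Z\rangle_n)_k$.

To imitate it, we estimate the values at $f$ of the functionals
\[
T_k(g)=\langle b_k,\,g_{-1}-\M g_{-1}\rangle_n,\qquad k=1,\dots,d_0 .
\]
Here $\M=\E_n$. If the marginal laws may be used for centering, as in the analysis in \cite{GMW}, one can also take $\M=\E$, and then $\M f_{-1}=0$. Given estimators $\hat T_k$, we set
\[
\fpre=\Gamma\big(\langle b_k,Y\rangle_n-\hat T_k\big)_k .
\]
Since $B_0$ contains the constants, in the nonsingular case we have
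\begin{equation}\label{identity}
D_n:=\fpre-\forc-\M f_{-1}=\Gamma\big(T_k(f)-\hat T_k\big)_k .
\end{equation}

\subsection{Weights of relaxed orthogonality}

Consider a space of piecewise polynomials on $m$ equal intervals. To the $m$ Legendre basis functions of each degree apply the discrete cosine transform, an orthogonal matrix with entries bounded by $\sqrt{2/m}$. The result is an orthonormal basis of functions bounded by $C$, which we call the flat basis.

Let $\D^\circ$ consist of the constant $1$ and the flat bases of $B_1,\dots,B_q$. Let $\D$ contain, in addition, the flat bases of all refinements of these spaces with $2^lm_j\leq2n$ intervals, $l\geq1$. For a functional $T$ and $\mu\geq0$, let $w[T,\mu]$ solve
\[
\text{minimize }\|w\|_n\quad\text{subject to}\quad\E_nw=0,\quad\max_{\varphi\in\D}|T(\varphi)-\langle w,\varphi\rangle_n|\leq\mu .
\]
We set $w[T,\mu]=0$ if the program is infeasible. The refinements make the weights nearly orthogonal to the approximation errors as well.

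Let $\pi_jg$ be the $\|\cdot\|_2$-orthogonal projection of $g_j$ onto $U_j$. With $K\geq1$ specified below and $C$ large enough, put
\[
\lambda=CK\log n\sqrt{L/n},\qquad w_T=w\big[T\circ\pi_j,\lambda\|T\|\big],\qquad v_k=w[T_k,\lambda],
\]
where $T$ is a functional on $U_j$. Let $R_k=T_k-\langle v_k,\cdot\rangle_n$. The size of $v_k$ is governed by
\[
\omega=\max_k\sup\big\{\Cov(b_k,g_{-1}):g\in\spn\D,\ \sd(g_{-1})\leq1\big\}.
\]
Under (B1) below we always have $\omega\leq\max_k\|b_k\|\leq C$.

\subsection{Assumptions for the presmoothing estimators}

The following four conditions are implied by those with the same labels in \cite{GMW}.
\begin{itemize}
\item[(B1)] Each $X_j$ has a density with $c_1\leq p_j\leq1/c_1$. Each pair $(X_1,X_j)$, $j\geq2$, has a density $p_{1j}\leq1/c_1$.
\item[(B2)] For some $0\le\rho_0<1$ and all $g\in U$, $|\Cov(g_1,g_{-1})|\leq\rho_0\sd(g_1)\sd(g_{-1})$.
\item[(B3)] There are a set $J_0\subseteq\{2,\dots,q\}$ with $|J_0|\leq s$ and $g^*\in V_{J_0}$ such that
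\[
\|f_1-g_1^*\|_\infty\leq C_0d_1^{-r_1},\qquad\|f-g^*\|_\infty\leq C_0A_n,
\]
where $A_n=d_1^{-r_1}+sd_2^{-r_2}$.
\item[(B5)] Let $\bar J_0=J_0\cup\{1\}$. For some $0<\phi\leq1$, we have $\phi^2\sum_{j\in\bar J_0}\sd(g_j)^2\leq\sd(g)^2$ for all $g\in U$ with $\sum_j\sd(g_j)\leq8\sqrt3\sum_{j\in\bar J_0}\sd(g_j)$.
\end{itemize}
We never use (B4) or (B6) of \cite{GMW}, which concern the sparsity of the projections. The recursive estimator needs no compatibility condition either. It uses (B1) and the following versions of (B2) and (B3).
\begin{itemize}
\item[(B2$^*$)] For some $K\geq1$, $\max_j\sd(g_j)\leq K\sd(g)$ for all additive $g$ with square-integrable components.
\item[(B3$^*$)] At most $s$ of $f_2,\dots,f_q$ are nonzero. The function $f_1$ lies in the H\"older ball of order $r_1$ and radius $C_0$, and the others lie in the ball of order $r_2$ and radius $C_0$.
\end{itemize}
H\"older norms include the supremum norm. Under (B3$^*$) we take $t_0,t_1\geq\lceil r_1\rceil-1$ and $t_2\geq\lceil r_2\rceil-1$. The $\|\cdot\|_2$-projection of a component of smoothness $r$ onto the piecewise polynomials on $m$ intervals then has uniform error at most $Cm^{-r}$. In particular, (B3) holds with another constant.

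\subsection{A bound for the recursive presmoothing estimator}

\begin{thm}\label{thm:rec}
Assume (B1), (B2$^*$) and (B3$^*$) with $r_1,r_2>1/2$. Let $d_j\geq n^{1/(2r_j)}$ for $j=1,2$, and suppose that
\[
d_0L\leq cn,\qquad\vartheta:=\lambda\big(\sqrt{d_1}+3s\sqrt{d_2}\big)\leq1/2 .
\]
For $\nu\geq1$, put $\varrho=(1+K\sigma)\sqrt{\nu L/n}+\vartheta^\nu$. Each of the following holds with probability at least $1-2n^{-a}$.
\begin{itemize}
\item[(a)] For $\hat T_k=\hat T_k^{[\nu]}$,
\[
\|D_n\|_\infty\leq C\big(s+\vartheta\sqrt{d_0}\big)\varrho .
\]
\item[(b)] For $\hat T_k=\langle v_k,Y\rangle_n+\hat R_k^{[\nu]}$ and $G=-\Gamma(\langle v_k,\epsilon\rangle_n)_k$,
\[
\|D_n-G\|_\infty\leq C\vartheta\sqrt{d_0}\,\varrho,\qquad
\|G\|_\infty\leq CK\sigma\omega\sqrt{\frac{d_0a\log n}n}.
\]
Moreover, given the design, each $G(x)$ is centered Gaussian with standard deviation at most $CK\sigma\omega\sqrt{d_0/n}$.
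\end{itemize}
\end{thm}

In (b) the remainder is smaller than the oracle standard deviation $\sigma\sqrt{d_0/n}$ by the factor $\vartheta$, up to logarithms, once $\vartheta^\nu\leq n^{-1/2}$. The sum of $G$ and the oracle noise is $\Gamma(\langle b_k-v_k,\epsilon\rangle_n)_k$. This process is conditionally Gaussian, and its covariance is known up to the factor $\sigma^2$.

The estimators do not use $\sigma$. They require $O(d_0q^\nu)$ quadratic programs. If $\vartheta$ is a negative power of $n$, a fixed depth $\nu$ suffices, and the cost is polynomial in $n$ and $q$.

\subsection{An alternative choice based on least squares}

Call a set $J\subseteq\{2,\dots,q\}$ admissible if $|J|\leq s$ and
\begin{equation}\label{admissible}
\phi^2\sum_{j\in J\cup\{1\}}\sd_n(g_j)^2\leq C\sd_n(g)^2
\end{equation}
for all $g\in U$ with $\sum_{j\geq2}\sd_n(g_j)\leq2\sum_{j\in J}\sd_n(g_j)$. Here $C$ is large enough. We use \eqref{minmax} with the family $\mathcal J$ of admissible sets, and we set the estimator to zero if it is not well defined. We assume
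\begin{equation}\label{size}
d_0L\leq cn,\qquad(d_1+sd_2)L\log^2n\leq c\phi^2n .
\end{equation}

\begin{thm}\label{thm:same}
Assume (B1), (B2), (B3), (B5) and \eqref{size}. Let $K=(1-\rho_0)^{-1/2}$, and define $v_k$ and $\omega$ with $\D^\circ$ in place of $\D$. For $\hat T_k=\langle v_k,Y\rangle_n+\hat R_k^{\mathrm{mm}}$, with probability at least $1-2n^{-a}$,
\begin{align*}
\|D_n\|_\infty\leq{}&CK\Big[\sigma\omega\sqrt{\frac{d_0a\log n}n}+\big(1+\omega\sqrt{d_0}\big)A_n\Big]\\
&+\frac{C\lambda}\phi\sqrt{d_0(d_1+sd_2)}\Big[\sigma\sqrt{\frac{sL}n}+A_n\Big].
\end{align*}
\end{thm}

To compare this with \cite{GMW}, take $B_0=B_1$, $\M=\E$ and $d=\max(d_1,d_2)$. Apart from a factor depending on the geometric constants, the bound in their Theorem~2 is
\[
\sigma\sqrt{\frac{s_1a\log n}n}+s_1A_n+\frac{\sqrt{d_1s_1L}}{\sigma}A_n^2+\frac{\sigma s\sqrt{s_1d_1d(d+L)L}}n .
\]
They show that their assumptions give $\omega\leq C\psi^{-1}\sqrt{s_1/d_1}$, where $\psi$ is one of these constants. Since $\sqrt{sd/n}\,A_n\leq A_n^2/\sigma+\sigma sd/n$, our bound is at most $C\log n$ times theirs. Our bound has $\sqrt L\log n$ in place of $\sqrt{s_1(d+L)}$ in the last term. Up to logarithms, their requirement $(s+s_1)d\lesssim\sqrt n$ becomes $d_1+sd_2\lesssim n$.

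For rough nuisance components we use cross-fitting. Split the sample into two halves whose sizes differ by at most one. For a half $H$, let $\E_H$ be its empirical mean, and let $T_k^H$ be the functional $T_k$ formed from $H$ with $\M=\E_H$. Estimate $T_k^H(f)$ by \eqref{minmax}, using the data and the admissible sets of the other half. Let $\hat T_k$ be the average of the two estimates with weights $|H|/n$.

\begin{thm}\label{thm:cross}
Assume (B1), (B3), (B5), \eqref{size}, $d_0\leq\sqrt n$ and $sL\sqrt{d_2}\leq\sqrt n$. With probability at least $1-2n^{-a}$, the cross-fitted estimator satisfies
\begin{align*}
\|\fpre-\forc\|_\infty\leq{}&\frac C\phi\Big[\sigma s\sqrt{\frac Ln}+\frac{\sigma sL\sqrt{d_0d_2}}n+\sqrt s\,\sd_n(f-g^*)\Big]\\
&+CA_n+C\max_H|\E_Hf_{-1}| .
\end{align*}
\end{thm}

\section{The resmoothing estimator and the sharp thresholds}\label{sec:sharp}

Fix $r_1>1/2$, $r_2,\sigma,C_0>0$, $0<c_1<1$ and $K>1$. From now on constants may depend on all of these when we make asymptotic statements. Note that $1/4<\beta<1/2$. Let $q\geq n$ and $\log q=n^{o(1)}$.

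For $\gamma\geq0$, let $\mathcal F_n(\gamma)$ be the class of models \eqref{model} that satisfy (B1), (B3$^*$) with $s=\lfloor n^\gamma\rfloor$, $\|f_{-1}\|\leq C_0$, and
\begin{equation}\label{riesz}
K^{-2}\sum_j\sd(g_j)^2\leq\sd\Big(\sum_jg_j\Big)^2\leq K^2\sum_j\sd(g_j)^2
\end{equation}
for all square-integrable $g_j$. Condition \eqref{riesz} is the additive analogue of a well-conditioned covariance matrix. It implies (B2$^*$), and (B5) with $\phi=1/K$. The bound on $\|f_{-1}\|$ serves only to control empirical means of $f_{-1}$. We say that the dependence is weak if
\begin{equation}\label{weak}
S_n:=\sum_{j=2}^q\|p_{1j}-p_1p_j\|_\infty^2=o\big(n^{1-2\beta}/\log n\big).
\end{equation}
This is much less than the geometric mixing used in \cite[Lemma~1]{GMW} to verify (B4), under which $S_n$ is bounded. Recall $\grate$ and $\geqv$ from \eqref{thresholds}.

\begin{thm}\label{thm:upper}
Let $0\leq\gamma<\grate$. There is a $\kappa>0$ such that the following holds for any $d_0\leq n^{1-2\beta+\kappa}$, uniformly over $\mathcal F_n(\gamma)$.
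\begin{itemize}
\item[(i)] If $\gamma<\geqv$, there is a presmoother with
\[
\|\fpre-\forc\|_\infty=o_P(n^{-\beta-\kappa}).
\]
\item[(ii)] In any case there is a presmoother with
\[
\|\fpre-\forc-G\|_\infty=o_P(n^{-\beta-\kappa}),
\]
where $G$ is zero or the process from Theorem \ref{thm:rec}. If $d_0\asymp n^{1-2\beta}$, then $\fpre(x_0)-f_1(x_0)=O_P(n^{-\beta})$ for each $x_0$. Along sequences of models satisfying \eqref{weak}, $\|G\|_\infty=o_P(n^{-\beta})$.
\end{itemize}
The estimators depend only on the data and on the constants of the class. If $4r_2\beta\geq1$, they can be computed in time polynomial in $n$ and $q$.
\end{thm}

Resmoothing now works as in \cite{HKM,GMW}. Let $\mathcal S$ be a linear smoother with $\|\mathcal Sy\|_\infty\leq C\max_i|y_i|$, and let $\hat f_1$ be obtained by applying $\mathcal S$ to the values $\fpre(X_1^i)$. Then
\[
\|\hat f_1-\mathcal SZ\|_\infty\leq C\|\fpre-\forc\|_\infty+\|\mathcal S\forc-\mathcal SZ\|_\infty .
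\]
The last term involves only the oracle model. It vanishes for least-squares fits in subspaces of $B_0$, such as splines or piecewise polynomials on a coarser grid. For local polynomials it is bounded in the proof of \cite[Theorem~5]{GMW}.

The next theorem shows that no estimator improves on either threshold. Fix $x_0\in(0,1)$. We call an oracle smoother $\hat f_1^{\mathrm{(oracle)}}(x_0)=\sum_iw_iZ^i$ local if the $w_i$ depend only on $X_1^1,\dots,X_1^n$ and, for uniform $X_1$ and some constant $C_*$, with probability tending to one,
\[
\sum_iw_i=1,\qquad\sum_iw_i^2\leq C_*n^{-2\beta},\qquad w_i=0\ \text{ if }|X_1^i-x_0|>C_*n^{2\beta-1}.
\]
Local polynomials with a bandwidth of optimal order are local. So is $\forc$ with $d_0\asymp n^{1-2\beta}$.

\begin{thm}\label{thm:lower}
In the following, the infima run over all estimators in model \eqref{model}.
\begin{itemize}
\item[(i)] If $\gamma\geq1/2-\beta$, then for every local oracle smoother there is a $c_*>0$ with
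\[
\liminf_{n\to\infty}\ \inf_{\hat f_1}\sup_{\mathcal F_n(\gamma)}\PP\big(|\hat f_1(x_0)-\hat f_1^{\mathrm{(oracle)}}(x_0)|\geq c_*n^{-\beta}\big)\geq\tfrac13 .
\]
\item[(ii)] If $\gamma\geq0$ and $\gamma>\grate$, then there is a $\kappa>0$ with
\[
\liminf_{n\to\infty}\ \inf_{\hat f_1}\sup_{\mathcal F_n(\gamma)}\PP\big(|\hat f_1(x_0)-f_1(x_0)|\geq\tfrac12n^{-\beta+\kappa}\big)\geq\tfrac12 .
\]
This remains true on the subclass with uniform marginals and $S_n\leq n^{1-2\beta-\kappa}$.
\end{itemize}
\end{thm}

For $\gamma=0$ the hypothesis of (ii) is $r_2<\beta$, and the proof uses only $X_1$ and $X_2$. Thus a single nuisance component of smoothness below $\beta$ already destroys the pointwise oracle rate.

\section{Proofs}\label{sec:proofs}

\subsection{Proofs of Theorem \ref{thm:generic} and Proposition \ref{prop:mm}}

Suppose that at most $s$ of $\theta_2,\dots,\theta_q$ are nonzero, and let $x=\max_{j\geq2}|z_j-\theta_j|$. Then
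\begin{equation}\label{top}
\Big|\Sigma_s(z)-\sum_j\theta_j\Big|\leq|z_1-\theta_1|+3sx .
\end{equation}
Indeed, the $s$ retained indices contribute at most $sx$. If an index $j$ with $\theta_j\neq0$ is omitted, then some retained index $l\geq2$ has $\theta_l=0$. Hence $|z_j|\leq|z_l|\leq x$ and $|\theta_j|\leq2x$.

The recursion \eqref{recursion} uses at most $q+\dots+q^\nu\leq2q^\nu$ vectors $w_T$, and none of them depends on $Y$. By (A1) and a union bound, with probability at least $1-\delta$ they all satisfy $|\langle w_T,\epsilon\rangle_n|\leq y\|T\|$, where $y=K_0\sigma\sqrt{2\log(4q^\nu/\delta)/n}$.

Define $x_0=\max_j\|g_j^*\|$ and $x_l=y+\zeta+\vartheta x_{l-1}$. We claim that on this event every $\hat Q^{[l]}$ computed in the recursion satisfies $|\hat Q^{[l]}-Q(g^*)|\leq\|Q\|_{(s)}x_l$. For $l=0$ this follows from the sparsity of $g^*$. For $l\geq1$, the entries $z_j$ that define $\hat Q^{[l]}$ satisfy
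\[
z_j-Q_j(g_j^*)=\langle w_{Q_j},\epsilon+e\rangle_n+\widehat{Q_j'}^{[l-1]}-Q_j'(g^*).
\]
By (A2), (A3) and induction, this is at most $\|Q_j\|x_l$ in absolute value. Now \eqref{top} gives the claim. Since $x_\nu\leq2y+2\zeta+\vartheta^\nu x_0$, Theorem \ref{thm:generic} follows.

For Proposition \ref{prop:mm}, let $x=\max_{J\in\mathcal J}|R(\hat\Pi_{J\cup J_0}Y)-R(g^*)|$. Taking $J=J_0$ in \eqref{minmax} gives $\hat R^{\mathrm{mm}}\leq R(g^*)+x$. Taking $J'=J_0$ gives $\hat R^{\mathrm{mm}}\geq R(g^*)-x$. Moreover, $\hat\Pi_{J\cup J_0}g^*=g^*$, and $R(\hat\Pi_{J\cup J_0}\epsilon)$ is centered Gaussian with variance at most $\Lambda^2\sigma^2/n$. A union bound completes the proof.\qed

\subsection{Events}

For $g\in\spn\D$, let $\|g\|_\D$ be the smallest $\ell^1$ norm of the coefficients in a representation of $g$ by elements of $\D$. An element $g$ of a space of dimension $d$ whose flat basis belongs to $\D$ satisfies
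\begin{equation}\label{flat}
\|g\|_\D\leq\sqrt d\,\|g\|_2 .
\end{equation}
Inequalities of the following type are known; see \cite{RZ}. We include a proof by the sampling argument of \cite{SFBL}.

\begin{lemma}\label{lem:iso}
Let $\D$ be any set of $M$ functions bounded by $1$, and let $n\geq3$. With probability at least $1-\delta$, all $g\in\spn\D$ satisfy
\[
\|g\|\leq C\|g\|_n+C\log n\sqrt{\log(3M/\delta)/n}\,\|g\|_\D .
\]
\end{lemma}

\begin{proof}
Let $\mathcal U$ be the set of powers of $1/2$ in $[n^{-1/2},1]$. For $u\in\mathcal U$, let $\mathcal G_u$ be the set of averages of $N_u=\lceil2u^{-2}\log(2n)\rceil$ elements of $\D\cup(-\D)\cup\{0\}$. Put
\[
x_u=N_u\log(3M)+\log(|\mathcal U|/\delta)\leq Cu^{-2}\log n\,\log(3M/\delta).
\]
Let $\PP_n$ be the empirical measure. By the multiplicative Chernoff bound and a union bound, with probability at least $1-\delta$,
\[
\PP(|\tilde g|>2u)\leq2\PP_n(|\tilde g|>2u)+8x_u/n\qquad\text{for all }u\in\mathcal U,\ \tilde g\in\mathcal G_u .
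\]
Let $\|g\|_\D\leq1$. Then $g$ is the mean of a distribution on $\D\cup(-\D)\cup\{0\}$. Let $\tilde g$ be the average of $N_u$ independent draws from it. By Hoeffding's inequality, at each point we have $|\tilde g-g|>u$ with probability at most $1/n$. Averaging the last display over $\tilde g$ gives
\[
\PP(|g|>3u)\leq2\PP_n(|g|>u)+(8x_u+3)/n .
\]
For $|y|\leq1$ we have
\[
y^2\leq\frac{36}n+36\sum_{u\in\mathcal U}u^21\{|y|>3u\},\qquad\sum_{u\in\mathcal U}u^21\{|y|>u\}\leq\frac43y^2 .
\]
Hence $\|g\|^2\leq96\|g\|_n^2+C\log^2n\,\log(3M/\delta)/n$. The general case follows by homogeneity.
\end{proof}

Let $\Ev$ be the event, determined by the design, on which
\begin{align}
\tfrac12\|g\|^2\leq\|g\|_n^2\leq\tfrac32\|g\|^2&\qquad(g\in B_j,\ 0\leq j\leq q),\label{E1}\\
|T_k(\varphi)-\Cov(b_k,\varphi_{-1})|\leq C\sqrt{L/n}&\qquad(\varphi\in\D,\ k\leq d_0),\label{E2}\\
\sd(g)\leq C\sd_n(g)+C\log n\sqrt{L/n}\,\|g\|_\D&\qquad(g\in\spn\D).\label{E3}
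\end{align}
These statements imply the same ones for $\D^\circ$. Minimizing over constants shows that \eqref{E1} also holds for $\sd$ and $\sd_n$. In the same way, (B1) gives $c_1\|g\|_2^2\leq\sd(g)^2\leq\|g\|_2^2/c_1$ for univariate $g$ with $\int g=0$.

\begin{lemma}\label{lem:events}
Assume (B1) and $\max_jd_jL\leq cn$. Then $\PP(\Ev)\geq1-n^{-a}/2$. On $\Ev$, each value $(\Gamma z)(x)$ is a combination of at most $t_0+1$ entries of $z$ with coefficients bounded by $C\sqrt{d_0}$. Moreover, on $\Ev$, $\E_n|b_k|\leq Cd_0^{-1/2}$ and
\begin{align}
|T_k(g)|&\leq Cd_0^{-1/2}\|g_{-1}\|_\infty,\label{Tsup}\\
|T_k(g_j)|&\leq C\big(d_0^{-1/2}+\sqrt{d_2L/n}\big)\|g_j\|_2\qquad(g_j\in U_j,\ j\geq2).\label{Tnorm}
\end{align}
The same holds for each half of the sample.
\end{lemma}

\begin{proof}
In the Legendre basis, the population and empirical Gram matrices of $B_j$ are block diagonal with blocks of bounded size. The population blocks have eigenvalues at least $c_1$. By Bernstein's inequality and a union bound, all entries differ by at most $C\sqrt{d_jL/n}$ with probability at least $1-n^{-a}/6$. This gives \eqref{E1} and the claim about $\Gamma$, since $\|b_k\|_\infty\leq C\sqrt{d_0}$.

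For $\varphi$ depending on some $x_j$, $j\geq2$, write
\[
T_k(\varphi)=\E_n[b_k(\varphi-\E\varphi)]+(\E_nb_k)(\E\varphi-\M\varphi).
\]
The summands in the first term have variance at most $C$ and are bounded by $C\sqrt{d_0}$, and $|\E_nb_k|\leq C$ by \eqref{E1}. So \eqref{E2} follows from the inequalities of Bernstein and Hoeffding, because $\log|\D|\leq CL$. For \eqref{E3}, apply Lemma \ref{lem:iso} to $g-\E_ng$, whose $\|\cdot\|_\D$ norm is at most $C\|g\|_\D$.

Applying \eqref{E1} to the indicators of the subintervals gives the bound on $\E_n|b_k|$, and hence \eqref{Tsup}. By (B1),
\[
|\Cov(b_k,g_j)|\leq C\int|b_k|\int|g_j|\leq Cd_0^{-1/2}\|g_j\|_2 .
\]
Together with \eqref{E2} and \eqref{flat}, this gives \eqref{Tnorm}.
\end{proof}

The hypothesis of Lemma \ref{lem:events} is satisfied in Theorems \ref{thm:rec}--\ref{thm:cross}.

\subsection{Properties of the weights}

\begin{lemma}\label{lem:weights}
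Under (B1) and (B2$^*$), on $\Ev$, the programs defining $w_T$ and $v_k$ are feasible for all $T$ and $k$, and
\[
\|w_T\|_n\leq CK\|T\|,\qquad\|v_k\|_n\leq CK\omega .
\]
The claims about $v_k$ also hold in the setting of Theorem \ref{thm:same}.
\end{lemma}

\begin{proof}
Let $Q$ be a linear functional with $|Q(g)|\leq A\sd(g)$ on $\spn\D$. Equip $\{y\in\R^n:\E_ny=0\}\times\spn\D$ with the norm
\[
(y,g)\mapsto CA\big(\|y\|_n+\log n\sqrt{L/n}\,\|g\|_\D\big).
\]
By \eqref{E3}, the map $(g-\E_ng,g)\mapsto Q(g)$ has norm at most one on the subspace where it is defined. By the Hahn--Banach theorem it has an extension of norm at most one, of the form $(y,g)\mapsto\langle w,y\rangle_n+\tilde Q(g)$ with $\E_nw=0$. Therefore
\[
\|w\|_n\leq CA,\qquad\max_{\varphi\in\D}|Q(\varphi)-\langle w,\varphi\rangle_n|\leq CA\log n\sqrt{L/n}.
\]

For $Q=T\circ\pi_j$, (B1) and (B2$^*$) allow $A=CK\|T\|$. This proves the claim about $w_T$.

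For $Q(g)=\Cov(b_k,g_{-1})$ we can take $A=2K\omega$. Indeed, $\sd(g_{-1})\leq(1+K)\sd(g)$ under (B2$^*$), and $(1-\rho_0^2)\sd(g_{-1})^2\leq\sd(g)^2$ on $\spn\D^\circ$ under (B2). Since $\omega\leq C$, \eqref{E2} shows that the resulting $w$ is feasible for the program defining $v_k$.
\end{proof}

\begin{lemma}\label{lem:bias}
In the setting of Theorem \ref{thm:rec}, let $g^*=\sum_j\pi_jf$ and $e=f-g^*$. Let $Q$ be a linear functional on the bounded additive functions. Suppose that $Q(1)=0$, that $|Q(\varphi)|\leq\lambda$ on $\D$, and that $|Q(g_j)|\leq CK\|g_j\|_\infty$ for univariate $g_j$. Then $|Q(e)|\leq C\vartheta/\sqrt n$.
\end{lemma}

\begin{proof}
Fix a nonzero component $f_j$, and let $r\in\{r_1,r_2\}$ be its smoothness. Let $P_lf_j$ be its projection onto the piecewise polynomials on $2^lm_j$ intervals, for $0\leq l\leq l^*$, where $n<2^{l^*}m_j\leq2n$. By \eqref{flat} and (B3$^*$),
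\[
\|P_lf_j-P_{l-1}f_j\|_\D\leq C(2^ld_j)^{1/2-r},\qquad\|f_j-P_{l^*}f_j\|_\infty\leq Cn^{-r}.
\]
We have $r>1/2$, $\lambda\geq Kn^{-1/2}$ and $n^{1/(2r)}\leq d_j\leq n$. Summing over $l$ therefore gives
\[
|Q(f_j-P_0f_j)|\leq C\lambda d_j^{1/2-r}+CKn^{-r}\leq C\lambda d_j^{1/2-r}\leq C\lambda\sqrt{d_j/n}.
\]
Up to a constant, $e$ is the sum of the functions $f_j-P_0f_j$. The claim follows by summing over $j$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:rec}}

Condition on a design in $\Ev$, and take $g^*$ and $e$ from Lemma \ref{lem:bias}. We check the assumptions of Theorem \ref{thm:generic}.

(A1): By Lemma \ref{lem:weights}, this holds with $K_0=CK$.

(A2): By the constraints on $w_T$ and \eqref{flat}, the restriction of $T'$ to $U_l$ has norm at most $\lambda\sqrt{d_l}\|T\|$. Hence $\|T'\|_{(s)}\leq\vartheta\|T\|$. In the same way, $\|R_k\|_{(s)}\leq\vartheta$.

(A3): For $T\neq0$, apply Lemma \ref{lem:bias} to $(T\circ\pi_j-\langle w_T,\cdot\rangle_n)/\|T\|$. Since $\pi_je=0$, (A3) holds with $\zeta=C\vartheta/\sqrt n$.

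Also $\|g_j^*\|_2\leq C_0$. For $\delta=n^{-a}/(2d_0)$, the bracket in Theorem \ref{thm:generic} is therefore at most $C\varrho$.

In case (a), $T_k$ vanishes on $U_1$, so \eqref{Tnorm} gives $\|T_k\|_{(s)}\leq C(sd_0^{-1/2}+\vartheta)$. By \eqref{Tsup}, $|T_k(e)|\leq Cs(d_0n)^{-1/2}$. Thus, with the required probability,
\[
\max_k|\hat T_k-T_k(f)|\leq C(sd_0^{-1/2}+\vartheta)\varrho .
\]
Now (a) follows from \eqref{identity} and Lemma \ref{lem:events}.

In case (b),
\begin{equation}\label{decomp}
\hat T_k-T_k(f)=\langle v_k,\epsilon\rangle_n+\big(\hat R_k^{[\nu]}-R_k(g^*)\big)-R_k(e).
\end{equation}
The last two terms are bounded by $C\vartheta\varrho$, by Theorem \ref{thm:generic} and Lemma \ref{lem:bias}. By Lemma \ref{lem:weights}, the first term is centered Gaussian with standard deviation at most $CK\sigma\omega/\sqrt n$. A union bound over $k$, \eqref{identity} and Lemma \ref{lem:events} give (b).\qed

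\subsection{Proofs of Theorems \ref{thm:same} and \ref{thm:cross}}

For $g\in\R+U$, let $\Xi(g)=\sum_{j\geq2}\|\pi_jg\|_2$.

\begin{lemma}\label{lem:adm}
Assume (B1), (B5) and \eqref{size}. On $\Ev$, the set $J_0$ is admissible. Moreover, for admissible $J,J'$ and $g\in V_{J\cup J'}$,
\[
\|\pi_1g\|_2\leq C\sd_n(g)/\phi,\qquad\Xi(g)\leq C\sqrt s\,\sd_n(g)/\phi .
\]
In particular, $\|\cdot\|_n$ is a norm on $V_{J\cup J'}$.
\end{lemma}

\begin{proof}
Let $g\in U$ satisfy $\sum_{j\geq2}\sd_n(g_j)\leq2\sum_{j\in J_0}\sd_n(g_j)$. By \eqref{E1}, the same holds for $\sd$ with the factor $2\sqrt3$, so (B5) applies. Put $x^2=\sum_{j\in\bar J_0}\sd(g_j)^2$. By \eqref{flat} and the Cauchy--Schwarz inequality, $\|g\|_\D\leq C\sqrt{d_1+sd_2}\,x$. Hence (B5), \eqref{E3} and \eqref{size} give
\[
\phi x\leq\sd(g)\leq C\sd_n(g)+\phi x/2 .
\]
With \eqref{E1} this proves \eqref{admissible} for $J_0$.

If $g\in V_{J\cup J'}$, then one of the sets $J$ and $J'$ carries at least half of $\sum_{j\geq2}\sd_n(g_j)$. Apply \eqref{admissible} to that set, and use \eqref{E1} and the Cauchy--Schwarz inequality.
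\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:same}]
Condition on a design in $\Ev$, and let $e=f-g^*$ with $g^*$ from (B3). By Lemmas \ref{lem:weights} and \ref{lem:adm}, each $g\in V_{J\cup J'}$ satisfies
\[
|R_k(g)|\leq\lambda\big(\sqrt{d_1}\|\pi_1g\|_2+\sqrt{d_2}\,\Xi(g)\big)\leq\Lambda\|g\|_n,\qquad\Lambda=\frac{C\lambda}\phi\sqrt{d_1+sd_2}.
\]
Since $|\mathcal J|\leq q^s$, Proposition \ref{prop:mm} gives, with probability at least $1-n^{-a}/2$,
\[
\max_k|\hat R_k^{\mathrm{mm}}-R_k(g^*)|\leq C\Lambda\big(\sigma\sqrt{sL/n}+A_n\big).
\]
By \eqref{Tsup} and Lemma \ref{lem:weights}, $|R_k(e)|\leq C(d_0^{-1/2}+K\omega)A_n$. Now use \eqref{decomp} with $\hat R_k^{\mathrm{mm}}$ in place of $\hat R_k^{[\nu]}$, and conclude as for Theorem \ref{thm:rec}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
With probability at least $1-n^{-a}$, the event $\Ev$ holds for both halves. Fix a half $H$, and let $H'$ be the other one. By \eqref{Tnorm} for $H$ and Lemma \ref{lem:adm} for $H'$, Proposition \ref{prop:mm} applies to $T_k^H$ with
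\[
\Lambda=C\phi^{-1}\sqrt s\,\big(d_0^{-1/2}+\sqrt{d_2L/n}\big).
\]
Its stochastic term is at most $C\Lambda\sigma\sqrt{sL/n}$, simultaneously for all $k$, outside an event of probability $n^{-a}/4$.

For the bias term we use the independence of the halves. Let $e=f-g^*$. For admissible $J$, let $u$ be the least-squares fit to $e$ in $V_{J\cup J_0}$ computed on $H'$, and let $\tilde u=\sum_{j\geq2}\pi_ju$. The fit includes an intercept, so Lemma \ref{lem:adm} gives $\Xi(u)\leq C\sqrt s\,\sd_n(e)/\phi$. Applying (B1) to each summand of $\tilde u$, we get
\[
|\E[b_k\tilde u]|\leq Cd_0^{-1/2}\Xi(u),\quad\|b_k\tilde u\|\leq C\,\Xi(u),\quad\|b_k\tilde u\|_\infty\leq C\sqrt{d_0d_2}\,\Xi(u).
\]
There are at most $q^s$ functions $u$, and they are determined by $H'$. Apply Bernstein's inequality given $H'$. Outside an event of probability $n^{-a}/4$, for all $k$ and $J$,
\[
|\E_H[b_k\tilde u]|\leq C\Big(d_0^{-1/2}+\sqrt{\frac{sL}n}+\frac{sL\sqrt{d_0d_2}}n\Big)\Xi(u)\leq Cd_0^{-1/2}\Xi(u).
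\]
The last step uses $d_0\leq\sqrt n$ and $sL\sqrt{d_2}\leq\sqrt n$. By Lemma \ref{lem:events} and \eqref{E1}, the same bound holds for $|\E_Hb_k\,\E_H\tilde u|$, and hence for $|T_k^H(u)|$.

Finally, $|T_k^H(e)|\leq Cd_0^{-1/2}A_n$ by \eqref{Tsup}, and
\[
\langle b_k,f_{-1}\rangle_n=\sum_H\frac{|H|}n\big(T_k^H(f)+\E_Hb_k\,\E_Hf_{-1}\big).
\]
Since $\fpre-\forc=\Gamma(\langle b_k,f_{-1}\rangle_n-\hat T_k)_k$, the theorem follows on multiplying these bounds by $C\sqrt{d_0}$. Here we use that \eqref{E1} for the two halves implies \eqref{E1} for the whole sample.
\end{proof}

\subsection{Proof of Theorem \ref{thm:upper}}

Take $a=1$, so that $L=n^{o(1)}$. The empirical means of $f_{-1}$ are $O_P(n^{-1/2})$ and can be ignored. Put $\gamma_1=(r_2-\beta)/(2r_2+1)$ and $\gamma_2=1/2-1/(4r_2)$. Then
\[
\gamma_2-\gamma_1=\frac{4r_2\beta-1}{4r_2(2r_2+1)},\qquad\gamma_1-\Big(\frac12-\beta\Big)=\frac{4r_2\beta-1}{2(2r_2+1)}.
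\]

Suppose first that $4r_2\beta\geq1$. Then $r_2>1/2$, $\grate=\gamma_2$ and $\geqv=1/2-\beta$. Use Theorem \ref{thm:rec} with $m_j=\lceil n^{1/(2r_j)}\rceil$, $j=1,2$. As $\gamma<\gamma_2$ and $r_1>1/2$, we have $\vartheta\leq n^{-3\kappa}$ for small $\kappa$ and large $n$. With $\nu=\lceil1/(6\kappa)\rceil$ we get
\[
\varrho=n^{-1/2+o(1)},\qquad\vartheta\sqrt{d_0}\,\varrho\leq n^{-\beta-2\kappa}.
\]
If $\gamma<1/2-\beta$, then also $s\varrho\leq n^{-\beta-2\kappa}$ for small $\kappa$. This proves the two displays of the theorem in this case.

Suppose next that $4r_2\beta<1$. Then $\grate=\geqv=\gamma_1<1/2-\beta$. Because $\gamma<\gamma_1$, there is a $\delta_2$ with $(\beta+\gamma)/r_2<\delta_2<1-2\gamma$. Use Theorem \ref{thm:cross} with $d_1\asymp n^{1/(2r_1)}$ and $d_2\asymp n^{\delta_2}$, and let $g^*$ be the sum of the projections of the $f_j$ onto the $B_j$. Its hypotheses hold for small $\kappa$, since $1-2\beta<1/2$. By the upper bound in \eqref{riesz},
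\[
\E\,\sd_n(f-g^*)^2\leq C\big(n^{-1}+sd_2^{-2r_2}\big).
\]
In probability, the bound of Theorem \ref{thm:cross} is thus at most
\[
n^{o(1)}\big(n^{\gamma-1/2}+n^{-\beta+(2\gamma+\delta_2-1+\kappa)/2}+n^{\gamma-r_2\delta_2}\big).
\]
This is $o(n^{-\beta-\kappa})$ for small $\kappa$. Both displays follow, with $G=0$.

If $d_0\asymp n^{1-2\beta}$, then on $\Ev$ the bias and the standard deviation of $\forc(x_0)$ are $O(n^{-\beta})$. So is the standard deviation of $G(x_0)$, since $\omega\leq C$. Finally,
\[
|\Cov(b_k,g_j)|\leq Cd_0^{-1/2}\|p_{1j}-p_1p_j\|_\infty\sd(g_j).
\]
By the Cauchy--Schwarz inequality and \eqref{riesz}, $d_0\omega^2\leq CS_n$. Hence $\|G\|_\infty=O_P(\sqrt{S_n\log n/n})$, which is $o_P(n^{-\beta})$ under \eqref{weak}.\qed

\subsection{Two mixtures of additive models}

After rescaling $Y$ and $C_0$, we may assume $\sigma=1$. The construction depends on integers $s,N\geq1$ and $d\geq2$ with $sN<q$, on $0<\alpha\leq1/2$, and on small $h,\eta>0$. Put $\tau=s\alpha\eta$.

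Fix smooth functions $\Psi,\chi:\R\to[-1,1]$ as follows. The function $\Psi$ equals $1$ on $[-1,1]$, vanishes outside $[-3,3]$ and has integral zero. The function $\chi$ equals $1$ on $[0,1]$, vanishes outside $[-1,2]$, and has integral zero over each of $[-1,0]$ and $[1,2]$. Put $\psi(x)=\Psi((x-x_0)/h)$. With $k$ taken modulo $2d$, define
\[
I_k=\Big[\frac k{2d},\frac{k+1}{2d}\Big),\qquad\chi_k(x)=\sum_{l\in\mathbb Z}\chi\big(2d(x+l)-k\big).
\]
For $2\leq j\leq sN+1$ and $0\leq k<d$, let $\xi_{jk}$ be independent uniform signs. Put $\xi_{j,k+d}=-\xi_{jk}$ and
\[
u_j=\sum_{k=0}^{2d-1}\xi_{jk}1_{I_k},\qquad g_j=\sum_{k=0}^{2d-1}\xi_{jk}\chi_k .
\]
Then $|g_j|\leq3$ and $\int_{I_k}g_j=\xi_{jk}/(2d)$. Hence $\int u_j=\int g_j=0$ and $\int u_jg_j=1$.

Given the signs, let $X_1$ be uniform. Given also $X_1$, let the other covariates be independent. For $j\leq sN+1$, $X_j$ has density $1+\alpha\psi(X_1)u_j(\cdot)$, and the remaining covariates are uniform.

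Divide $\{2,\dots,sN+1\}$ into $s$ blocks of size $N$. Draw an index $j_l$ uniformly from the $l$th block, independently of everything else. Define
\[
W_j=g_j(X_j)-\alpha\psi(X_1),\qquad f=\eta\sum_{l=1}^sW_{j_l}=-\tau\psi(X_1)+\eta\sum_{l=1}^sg_{j_l}(X_{j_l}).
\]
Given the signs and $X_1$, the $W_j$ are independent, centered and bounded by $4$.

Let $\PP_1$ be the law of the sample with this $f$, averaged over the signs and the indices. Let $\PP_0$ be the law with the same design and $f=0$. Thus $f_1(x_0)=-\tau$ under $\PP_1$, and $f_1(x_0)=0$ under $\PP_0$.

\begin{lemma}\label{lem:member}
All these models have uniform marginals and $S_n\leq sN\alpha^2$. They belong to $\mathcal F_n(\gamma)$ if $s\leq n^\gamma$ and each of
\[
\alpha,\qquad sN\alpha^2h,\qquad\tau h^{-r_1},\qquad\eta d^{r_2},\qquad s\eta^2
\]
is below a small constant.
\end{lemma}

\begin{proof}
Since $\int\psi=0$, the marginals are uniform. For distinct $j,l$ in the blocks,
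\[
p_{1j}=1+\alpha\psi u_j,\qquad p_{jl}=1+\alpha^2\|\psi\|_2^2u_ju_l .
\]
This gives (B1) and the bound on $S_n$. Let $\Delta^2=sN\alpha^2\|\psi\|_2^2\leq6sN\alpha^2h$. By the Cauchy--Schwarz inequality, any square-integrable functions $\tilde g_j$ satisfy
\[
\Big|\sum_{j\neq l}\Cov(\tilde g_j,\tilde g_l)\Big|\leq(\Delta+\Delta^2)\sum_j\sd(\tilde g_j)^2 .
\]
So \eqref{riesz} holds for small $\Delta$, and then $\|f_{-1}\|^2\leq Cs\eta^2$. The H\"older norms of $\psi$ and $g_j$ are at most $Ch^{-r_1}$ and $Cd^{r_2}$, respectively.
\end{proof}

From now on $W_j\in\R^n$ is the vector of sample values and $|\cdot|$ is the Euclidean norm. We write $\mathbf X$ for the whole design and $\mathbf X_1$ for its first column. Let $n_j^*$ be the largest number of points $X_j^i$ in one cell $I_k$. Put
\[
\mu_j=\E[W_j\mid\mathbf X],\qquad F_j=\eta^2|\mu_j|^2+288\,n\eta^4n_j^* .
\]

\begin{lemma}\label{lem:kl}
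Suppose that $ns^2\eta^4\leq c$. Then $\KL(\PP_1,\PP_0)\leq Cns^2\eta^4+sB$, where $B$ may be taken to be any of
\begin{itemize}
\item[(a)] $\exp(16n\eta^2)/N$,
\item[(b)] $3/N+(1+8n\eta^2)N\,\PP(F_2>1)$,
\item[(c)] $\E F_2$, provided that $N=1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal N=N(0,I_n)$, and let $\mathrm I$ denote mutual information under $\PP_1$. The design has the same law under $\PP_0$ and $\PP_1$. Therefore
\[
\KL(\PP_1,\PP_0)=\E\KL\big(\mathcal L(Y\mid\mathbf X_1),\mathcal N\big)+\mathrm I(Y;\mathbf X\mid\mathbf X_1).
\]

\emph{Step 1: the first term.} By convexity we may condition also on the signs and the indices. Then the $Y^i$ are independent, and $A=f(X^i)$ is centered and sub-Gaussian with variance proxy $v=16s\eta^2$. Let $A'$ be an independent copy of $A$. The divergence of $Y^i$ from $N(0,1)$ is at most
\[
\log\E e^{AA'}\leq\log\E e^{vA^2/2}\leq-\tfrac12\log(1-v^2).
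\]
So the first term is at most $Cns^2\eta^4$.

\emph{Step 2: reduction to one block.} Let $\mathbf X_{(l)}$ denote the covariates of the $l$th block. Given $\mathbf X_1$, the pairs $(\mathbf X_{(l)},W_{j_l})$ are independent and identically distributed. The chain rule and the data processing inequality give
\begin{align*}
\mathrm I(Y;\mathbf X\mid\mathbf X_1)&\leq\sum_l\mathrm I\big(Y,\mathbf X_{(1)},\dots,\mathbf X_{(l-1)};\mathbf X_{(l)}\mid\mathbf X_1\big)\\
&\leq\sum_l\mathrm I\big(\eta W_{j_l}+\epsilon;\mathbf X_{(l)}\mid\mathbf X_1\big)\leq s\,\E\mathcal K,
\end{align*}
where $\mathcal K=\KL(\mathcal L(\eta W_{j_1}+\epsilon\mid\mathbf X),\mathcal N)$. By convexity, $\mathcal K\leq8n\eta^2$.

Let $(W_j')$ be a conditionally independent copy of $(W_j)$ given $\mathbf X$. Bounding $\mathcal K$ by means of the chi-squared divergence, we obtain
\begin{equation}\label{chi}
\mathcal K\leq\log\Big(N^{-2}\sum_{j,l}M_{jl}\Big),\qquad M_{jl}=\E\big[\exp(\eta^2W_j^TW_l')\mid\mathbf X\big],
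\end{equation}
where $j$ and $l$ run over the first block.

\emph{Step 3: the terms $M_{jl}$.} Each factor $1+\alpha\psi(X_1^i)u_j(X_j^i)$ of the likelihood of the design involves only one sign. So the signs $\xi_{jk}$, $0\leq k<d$, remain independent given $\mathbf X$. For $j\neq l$ it follows that
\begin{equation}\label{off}
\E M_{jl}=\E\exp(\eta^2W_j^TW_l)\leq\exp(128n\eta^4).
\end{equation}
The last step is Hoeffding's lemma, applied given the signs and $\mathbf X_1$.

For $j=l$, let $\Phi$ be the $n\times d$ matrix with entries $(\chi_k-\chi_{k+d})(X_j^i)$. Each point lies in the support of at most three $\chi_k$, and each support contains at most $3n_j^*$ points. Hence $\|\Phi\|_{\mathrm{op}}^2\leq18n_j^*$. The vector $W_j-\mu_j$ is the image under $\Phi$ of the conditionally centered signs. For $|y|^2\leq16n$, Hoeffding's lemma therefore gives
\[
\E\big[\exp(\eta^2y^TW_j)\mid\mathbf X\big]\leq\exp\big(\eta^2y^T\mu_j+144\,n\eta^4n_j^*\big).
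\]
Apply this first with $y=W_j'$ and then with $y=\mu_j$. This yields $M_{jj}\leq\exp(F_j)$.

Now (c) is immediate from \eqref{chi}. For (a), use $\log x\leq x-1$, \eqref{off} and the trivial bound $M_{jj}\leq\exp(16n\eta^2)$. For (b), let $\mathcal G$ be the event that $F_j\leq1$ throughout the first block. Then
\[
\E[\mathcal K1_{\mathcal G}]\leq\exp(128n\eta^4)+3/N-\PP(\mathcal G),\qquad\E[\mathcal K1_{\mathcal G^c}]\leq8n\eta^2\PP(\mathcal G^c),
\]
and $\PP(\mathcal G^c)\leq N\PP(F_2>1)$.
\end{proof}

\subsection{End of proof of Theorem \ref{thm:lower}}

\emph{Part (i).} Take
\[
s=\lfloor n^{1/2-\beta}\rfloor,\quad N=N_0s,\quad d=2,\quad h=C_*n^{2\beta-1},\quad\eta=n^{-1/2}.
\]
By Lemma \ref{lem:kl}(a), $\KL(\PP_1,\PP_0)\leq e^{16}/N_0+o(1)$. Choose the constant $N_0$ so large that the total variation distance is eventually at most $1/4$. Then choose the constant $\alpha$ so small that Lemma \ref{lem:member} applies. This is possible because $sN\alpha^2h\leq N_0C_*\alpha^2$ and $\tau h^{-r_1}\leq\alpha C_*^{-r_1}$. Note that $\tau\sim\alpha n^{-\beta}$.

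For any estimator $\hat f_1$, consider the statistic
\[
\hat\tau=\sum_iw_iY^i-\hat f_1(x_0)=\sum_iw_if_{-1}(X^i)-\big(\hat f_1-\hat f_1^{\mathrm{(oracle)}}\big)(x_0).
\]
Under $\PP_0$, the sum on the right vanishes. Under $\PP_1$, we have $f_{-1}=\tau\psi+f$, and $\psi=1$ within distance $h$ of $x_0$. So, with probability tending to one, the sum equals $\tau+\sum_iw_if(X^i)$. The second summand is conditionally centered, with variance at most $16s\eta^2C_*n^{-2\beta}=o(\tau^2)$.

The two error probabilities of the test $\{\hat\tau>\tau/2\}$ add up to at least $3/4$. Hence, under one of the two mixtures, $|\hat f_1-\hat f_1^{\mathrm{(oracle)}}|(x_0)\geq\tau/3$ with probability at least $3/8-o(1)$. This proves (i) with $c_*=\alpha/4$.

\emph{Part (ii).} The classes increase with $\gamma$, and $\grate<1/2$. So we may assume $\gamma<1/2$. Put $\theta=\min\{1/2,\beta+\gamma\}$. The hypothesis $\gamma>\grate$ is equivalent to $1-2\gamma<\theta/r_2$. Choose $\delta_2$ strictly between these two numbers, with $\delta_2<1$ if $\gamma>0$. For small $\kappa>0$, take
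\[
s=\lfloor n^\gamma\rfloor,\quad d=\lceil n^{\delta_2}\rceil,\quad h=n^{2\beta-1+3\kappa},\quad\eta=n^{-\theta+4\kappa},\quad\tau=n^{-\beta+\kappa}.
\]
Then $\alpha=\tau/(s\eta)\leq2n^{-3\kappa}$. Let $N=\lceil sn^\kappa\rceil$ if $\gamma>0$, and let $N=1$ if $\gamma=0$.

For small $\kappa$ and large $n$ we have $sN<n\leq q$ and
\[
sN\alpha^2\leq Cn^{1-2\beta-5\kappa},\qquad\tau h^{-r_1}=n^{\kappa(1-3r_1)},\qquad\eta d^{r_2}\to0 .
\]
Since $\beta>1/4$ and $\gamma<1/2$, we also have $4\theta>1+2\gamma$, so that $ns^2\eta^4\to0$. Thus Lemma \ref{lem:member} applies, and the models lie in the stated subclass. The values of $f_1(x_0)$ under $\PP_0$ and $\PP_1$ differ by $\tau$. It therefore suffices to show that $sB\to0$ in Lemma \ref{lem:kl}.

Write $\psi_i=\psi(X_1^i)$ and $\varsigma_{ik}=(1_{I_k}-1_{I_{k+d}})(X_2^i)$. Bayes' formula gives
\begin{equation}\label{posterior}
\bar\xi_k:=\E[\xi_{2k}\mid\mathbf X]=\tanh\Big(\sum_i\varsigma_{ik}\operatorname{artanh}(\alpha\psi_i)\Big).
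\end{equation}
The $i$th entry of $\mu_2$ is $\sum_{k<2d}\bar\xi_k\chi_k(X_2^i)-\alpha\psi_i$.

Let $\gamma>0$. Condition on the signs, on $\mathbf X_1$ and on all $|\varsigma_{ik}|$. For fixed $k$, the nonzero $\varsigma_{ik}$ are then independent signs with means $\xi_{2k}\alpha\psi_i$. Put $z_k=\alpha^2\sum_i|\varsigma_{ik}|\psi_i^2$. The sum in \eqref{posterior} has mean at most $2z_k$ in absolute value. By Hoeffding's inequality, with probability at least $1-n^{-4}$, for all $k$,
\[
|\bar\xi_k|\leq\min\big\{1,\ 2z_k+C\sqrt{z_k\log n}\big\}\leq C\sqrt{z_k\log n}.
\]
By Chernoff's bound, $\sum_i\psi_i^2\leq Cnh$ and $n_2^*\leq Cn/d$, also with probability at least $1-n^{-4}$. On these events,
\[
|\mu_2|^2\leq36\,n_2^*\sum_{k<d}\bar\xi_k^2+2\alpha^2\sum_i\psi_i^2\leq C\frac nd\,\alpha^2nh\log n .
\]
Consequently,
\[
F_2\leq\frac{Cn}{s^2d}\big(nh\tau^2\log n+ns^2\eta^4\big)\leq Cn^{1-2\gamma-\delta_2+5\kappa}\log n .
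\]
This tends to zero for small $\kappa$. So $\PP(F_2>1)\leq2n^{-4}$ for large $n$, and choice (b) in Lemma \ref{lem:kl} gives $sB\to0$.

Let $\gamma=0$, so that $s=N=1$ and $\delta_2>1$. Suppose that $X_2^i\in I_k$. Suppose also that no other observation $i'$ with $\psi_{i'}\neq0$ has $X_2^{i'}$ in one of the six cells $I_l,I_{l+d}$, $|l-k|\leq1$. Then \eqref{posterior} gives $\bar\xi_k=\alpha\psi_i$ and $\bar\xi_{k\pm1}=0$. As $\chi_k=1$ on $I_k$, the $i$th entry of $\mu_2$ vanishes.

Such an observation $i'$ exists with probability at most $Cnh/d$, and the entries of $\mu_2$ are bounded by $4$. Hence $\E|\mu_2|^2\leq Cn^2h/d$. Since $d\geq n$, we also have $\E n_2^*\leq C\log n$. For small $\kappa$, therefore,
\[
\E F_2\leq Cn^{1-\delta_2+11\kappa}+Cn^{1-4\beta+16\kappa}\log n\to0 .
\]
Choice (c) in Lemma \ref{lem:kl} completes the proof.\qed

\end{document}
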